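\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\mathrm{rad}}

\begin{document}

\title[Lyapunov inequalities at higher eigenvalues]
{Lyapunov inequalities at higher Neumann eigenvalues: general domains and the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $L_p$ Lyapunov inequalities for the Neumann problem at an arbitrary eigenvalue of a smooth bounded domain of $\real^N$. We show that a theorem of Ca\~nada and Villegas for radial eigenvalues of a ball holds without any symmetry, and we decide whether the best constant is attained when $p=N/2$, a question they left open. In the radial problem it is attained if and only if $N\ge5$ and the eigenvalue is positive; otherwise it equals the Sobolev constant. Without symmetry it is attained for all domains and all eigenvalues if and only if $N\ge4$. The proofs yield a sharp Sobolev--Poincar\'e inequality on the three-dimensional ball. They also show that the Brezis--Nirenberg equation in a ball of dimension three or four has no nontrivial radial solution at any radial eigenvalue.
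\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\real^N$, $N\ge2$, be a smooth, bounded and connected open set, and consider the linear problem
\begin{equation}\label{P}
\Delta u+a(x)u=0\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial n}=0\ \text{ on }\partial\Omega .
\end{equation}
We write $\lambda\prec a$ if $a\ge\lambda$ a.e. and $a>\lambda$ on a set of positive measure. An $L_p$ Lyapunov inequality at a Neumann eigenvalue $\lambda$ is a lower bound for $\|a-\lambda\|_{p}$, valid whenever $\lambda\prec a$ and \eqref{P} has a nontrivial solution.

For an interval, the optimal $L_1$ inequality at every eigenvalue was found in \cite{CV1}. For $N\ge2$ and $\lambda=0$, Ca\~nada, Montero and Villegas \cite{CMV} proved that the best constant is positive exactly when $p\ge N/2$ and $p>1$, and that it is attained when $p>N/2$. For $\lambda=0$ it is also attained when $p=N/2$ and $N\ge4$; see \cite{Ha} and, for the equivalent nonlinear problem, \cite{CK,ST}. Dimension three is left open in \cite{ST}.

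Higher eigenvalues were treated by Ca\~nada and Villegas \cite{CV2}. Their method counts zeros, so the domain is a ball and the eigenvalue, the coefficient and the solution are all radial. They obtained the same range of positivity and attainment for $p>N/2$. For $p=N/2$, neither the value of the constant nor its attainment was determined.

Here we remove the symmetry assumptions and study the critical exponent both with and without them. For $p=N/2$ an optimal coefficient produces a solution of the Brezis--Nirenberg equation
\begin{equation}\label{BN}
-\Delta u=\lambda u+|u|^{4/(N-2)}u
\end{equation}
with $\lambda$ an eigenvalue. Existence for this equation was studied in \cite{BN,CFP,SWW} under Dirichlet conditions, and by linking arguments in \cite{CY,CR} under Neumann conditions. Our existence results adapt these known techniques. In particular, our minimax formula is the one used by Szulkin, Weth and Willem \cite{SWW} for ground states. A related link between ground states and optimal weights appears in \cite{CP}.

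The main new arguments are in the two nonexistence results. The first says that, for $N=3,4$, equation \eqref{BN} has no nontrivial radial solution in a ball at any radial Neumann or Dirichlet eigenvalue. Arioli, Gazzola, Grunau and Sassone \cite{AGGS} proved this, with computer assistance, for $N=4$ and the first Dirichlet eigenvalue. The analysis of higher branches in \cite{ABP,GG,AGGPV} locates the solutions of large amplitude. Our proof covers all eigenvalues and all amplitudes and needs no computer. The second result says that the nonradial critical constant of the three-dimensional ball at $\lambda=0$ is not attained.

Section 2 contains the statements and the minimax formula. Sections 3 and 4 deal with the subcritical and supercritical cases. In Section 5 we prove the upper bounds and the attainment results for the critical case, and in Sections 6 and 7 the two nonexistence results.

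\section{Main results}

Let $0=\lambda_0<\lambda_1<\cdots$ be the distinct Neumann eigenvalues of $-\Delta$ in $\Omega$. Put $\mathcal L=L^{N/2}(\Omega)$ if $N\ge3$ and $\mathcal L=\bigcup_{s>1}L^s(\Omega)$ if $N=2$. Solutions are weak solutions in $H^1(\Omega)$. For $k\ge0$ and $1\le p\le\infty$ define
\begin{gather*}
\Gamma_k(\Omega)=\{a\in\mathcal L:\ \lambda_k\prec a\text{ and \eqref{P} has a nontrivial solution}\},\\
\gamma_{p,k}(\Omega)=\inf_{a\in\Gamma_k(\Omega)\cap L^p(\Omega)}\|a-\lambda_k\|_p .
\end{gather*}
Let $0=\mu_0<\mu_1<\cdots$ be the radial Neumann eigenvalues of the unit ball $B_1$. We define $\Gamma_k^{\rad}$ and $\gamma_{p,k}^{\rad}$ in the same way, with $\Omega=B_1$, with $\mu_k$ in place of $\lambda_k$, and with $a$ and the solution required to be radial. These are the constants of \cite{CV2}. For $N\ge3$, let $S$ be the best constant in the Sobolev inequality $S\|u\|_{2N/(N-2)}^2\le\|\nabla u\|_2^2$ on $\real^N$. If $N=3$ then $S=3(\pi/2)^{4/3}$ (see \cite{Ta}).

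\begin{theorem}\label{general}
Let $N\ge2$, $k\ge0$ and $1\le p\le\infty$.
\begin{enumerate}
\item $\gamma_{p,k}(\Omega)>0$ if and only if $p\ge N/2$ and $p>1$.
\item If $p>N/2$, then $\gamma_{p,k}(\Omega)$ is attained.
\item If $N\ge4$, then $\gamma_{N/2,k}(\Omega)<2^{-2/N}S$ and it is attained.
\item If $N=3$, then $\gamma_{3/2,k}(\Omega)\le2^{-2/3}S$, and it is attained whenever this inequality is strict. Strict inequality holds for $k=0$ on sufficiently elongated ellipsoids. On the other hand,
\[
\gamma_{3/2,0}(B_1)=2^{-2/3}S=\tfrac34\pi^{4/3},
\]
and this constant is not attained.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{radial}
Let $N\ge3$ and $k\ge0$.
\begin{enumerate}
\item If $N\ge5$ and $k\ge1$, then $\gamma^{\rad}_{N/2,k}<S$ and it is attained.
\item If $N\in\{3,4\}$ or $k=0$, then $\gamma^{\rad}_{N/2,k}=S$ and it is not attained.
\end{enumerate}
\end{theorem}

Together with \cite{CV2}, Theorem \ref{radial} decides attainment in the radial problem for all $N$, $p$ and $k$. In the nonradial problem with $N=3$ and $p=3/2$ the answer depends on the domain, and we do not classify the pairs $(\Omega,k)$ for which it is affirmative.

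We treat the two problems together. The symbols $(H,\lambda,\Gamma,\gamma)$ stand for
\[
\bigl(H^1(\Omega),\lambda_k,\Gamma_k(\Omega),\gamma_{p,k}(\Omega)\bigr)
\quad\text{or}\quad
\bigl(H^1_{\rad}(B_1),\mu_k,\Gamma_k^{\rad},\gamma_{p,k}^{\rad}\bigr),
\]
which we call the general and the radial setting. Put
\[
Q(u)=\int_\Omega(|\nabla u|^2-\lambda u^2),\qquad Q_V(u)=Q(u)-\int_\Omega Vu^2,
\]
and use the same letters for the associated bilinear forms. Let $E$ be the span of the eigenfunctions in $H$ with eigenvalue at most $\lambda$, let $d=\dim E$, and let $F$ be the $L^2$-orthogonal complement of $E$ in $H$. Then $E$ and $F$ are $Q$-orthogonal, $Q\le0$ on $E$, and $Q(w)\ge c\|w\|_{H^1}^2$ on $F$ for some $c>0$.

When $p\ge N/2$ and $p>1$ we put $q=2p/(p-1)$, with $q=2$ if $p=\infty$. Then $H\subset L^q(\Omega)$. For $w\in H\setminus E$ define
\[
m(w)=\max_{\xi\in E}\frac{Q(w+\xi)}{\|w+\xi\|_q^2}.
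\]
This is the maximum of $Q(z)/\|z\|_q^2$ over the nonzero elements of $E\oplus\real w$. It is positive and depends only on that finite-dimensional space. Both theorems rest on the following proposition.

\begin{proposition}\label{minimax}
Let $p\ge N/2$ and $p>1$. Then
\[
\gamma=\inf_{w\in H\setminus E}m(w)>0,
\]
and $\gamma$ is attained if and only if this infimum is. Moreover, if $p<\infty$, if $a$ attains $\gamma$, and if $u\in H$ is a nontrivial solution of \eqref{P}, then $a=\lambda+c|u|^{q-2}$ for some constant $c>0$.
\end{proposition}

Its proof uses the next lemma, which takes the place of the counting of zeros.

\begin{lemma}\label{subspace}
Let $V\in\mathcal L$ and $0\prec V$, with $V$ radial in the radial setting.
\begin{enumerate}
\item[i)] $Q_V(\xi)<0$ for every $\xi\in E\setminus\{0\}$.
\item[ii)] If $Q_V\le0$ on a subspace of $H$ of dimension $d+1$, then $\lambda+tV\in\Gamma$ for some $t\in(0,1]$.
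\end{enumerate}
\end{lemma}

\begin{proof}
Part i) is clear if $Q(\xi)<0$. If $Q(\xi)=0$, then $\xi$ is an eigenfunction for $\lambda$. It is real analytic, hence nonzero a.e., and so $\int V\xi^2>0$.

For ii), write $V$ as a bounded function plus a function of small norm. The Sobolev embedding gives $\int Vu^2\le\frac12\|\nabla u\|_2^2+C\|u\|_2^2$. Thus, for $t\in[0,1]$, the form $Q_{tV}$ on $H$ is closed and bounded below and has discrete spectrum. By the min-max principle, its $(d+1)$-th eigenvalue, counted with multiplicity, is continuous in $t$, positive at $t=0$ and nonpositive at $t=1$. It therefore vanishes at some $t\in(0,1]$, and a corresponding eigenfunction solves \eqref{P} with $a=\lambda+tV$. (In the radial setting, average the test functions over spheres.)
\end{proof}

\begin{proof}[Proof of Proposition \ref{minimax}]
Let $a=\lambda+V\in\Gamma\cap L^p$ and let $u\in H$ be a nontrivial solution. Then $Q_V(u,\cdot)=0$, so $u\notin E$ by Lemma \ref{subspace} i), and $Q_V(u+\xi)=Q_V(\xi)$ for $\xi\in E$. Hence
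\begin{equation}\label{holder}
Q(u+\xi)\le\int_\Omega V(u+\xi)^2\le\|V\|_p\|u+\xi\|_q^2,
\end{equation}
and the first inequality is strict if $\xi\ne0$. In particular $m(u)\le\|a-\lambda\|_p$.

Conversely, let $w\in H\setminus E$. Choose $z\in E\oplus\real w$ with $\|z\|_q=1$ and $Q(z)=m(w)$. Put $V=m(w)|z|^{q-2}$, which means $V\equiv m(w)$ if $p=\infty$. Then $\|V\|_p=m(w)$. The Lagrange condition for $z$ says that $Q_V(z,\cdot)=0$ on $E\oplus\real w=E\oplus\real z$. Since $Q_V\le0$ on $E$, we get $Q_V\le0$ on this space. Lemma \ref{subspace} ii) gives $a\in\Gamma$ with $\|a-\lambda\|_p\le m(w)$.

So the two infima are equal and are attained simultaneously. They are positive because we may take $w\in F$, and then $m(w)\ge Q(w)/\|w\|_q^2\ge c>0$.

Finally, let $p<\infty$ and $\|V\|_p=\gamma$ in the first paragraph. Then $m(u)=\gamma$, so both inequalities in \eqref{holder} are equalities for some $\xi$. The first forces $\xi=0$. Equality in H\"older's inequality then gives $V=c|u|^{q-2}$.
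\end{proof}

\section{The subcritical case}

Proposition \ref{minimax} gives one implication in part (1) of Theorem \ref{general}. The next lemma gives the other.

\begin{lemma}
If $N\ge3$ and $1\le p<N/2$, or if $N=2$ and $p=1$, then $\gamma_{p,k}(\Omega)=0$.
\end{lemma}

\begin{proof}
Fix disjoint balls $B_\rho(x_i)\subset\Omega$, $1\le i\le d+1$. For $0<\eps<\rho/2$ put $\zeta_i(x)=\zeta(|x-x_i|)$, where
\[
\zeta(r)=\min\Bigl\{1,\Bigl(2-\frac r\eps\Bigr)^+\Bigr\}\ \text{ if }N\ge3,\qquad
\zeta(r)=\min\Bigl\{1,\frac{\log^+(\rho/r)}{\log(\rho/\eps)}\Bigr\}\ \text{ if }N=2 .
\]
The number $\kappa_\eps=\int|\nabla\zeta_i|^2$ equals $C\eps^{N-2}$ in the first case and $2\pi/\log(\rho/\eps)$ in the second. Let $V=\kappa_\eps/|B_\eps|$ on the balls $B_\eps(x_i)$ and $V=0$ elsewhere. Then $Q_V(\zeta_i)\le0$. The $\zeta_i$ live on disjoint balls, so $Q_V\le0$ on their span. By Lemma \ref{subspace} ii),
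\[
\gamma_{p,k}(\Omega)\le\|V\|_p=C\kappa_\eps\,\eps^{N/p-N},
\]
which tends to zero with $\eps$.
\end{proof}

\section{The supercritical case}

In this section and the next we use a sequence $w_n\in F$ with $Q(w_n)=1$ and $m(w_n)\to\gamma$. After passing to a subsequence, $w_n\to w\in F$ weakly in $H^1$, strongly in $L^2$ and a.e. We have $Q(w)\le1$ and
\begin{equation}\label{seq}
1+Q(\xi)\le m(w_n)\|w_n+\xi\|_q^2\qquad\text{for all }\xi\in E .
\end{equation}
Part (2) of Theorem \ref{general} is the following lemma.

\begin{lemma}
If $N\ge2$ and $N/2<p\le\infty$, then $\gamma$ is attained.
\end{lemma}

\begin{proof}
The embedding $H\subset L^q$ is compact, so \eqref{seq} gives
\[
Q(w+\xi)\le1+Q(\xi)\le\gamma\|w+\xi\|_q^2\qquad\text{for all }\xi\in E.
\]
The choice $\xi=0$ shows that $w\ne0$. Hence $m(w)\le\gamma$, and Proposition \ref{minimax} applies.
\end{proof}

\section{The critical case}

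From now on $N\ge3$, $p=N/2$ and $q=2N/(N-2)$. Put $\Sigma=2^{-2/N}S$ in the general setting and $\Sigma=S$ in the radial one. If $z_n\rightharpoonup0$ in $H$, then
\begin{equation}\label{threshold}
\Sigma\|z_n\|_q^2\le\|\nabla z_n\|_2^2+o(1).
\end{equation}
In the general setting this follows from Cherrier's inequality \cite{Ch}: for each $\eps>0$ there is $C_\eps$ such that $(2^{-2/N}S-\eps)\|z\|_q^2\le\|\nabla z\|_2^2+C_\eps\|z\|_2^2$ on $H^1(\Omega)$. In the radial setting $z_n\to0$ uniformly away from the origin, and it suffices to apply the Sobolev inequality to $z_n$ multiplied by a fixed cutoff.

\begin{lemma}\label{compact}
If $\gamma<\Sigma$, then $\gamma$ is attained.
\end{lemma}

\begin{proof}
Let $z_n=w_n-w$. Then $\|\nabla z_n\|_2^2\to\tau:=1-Q(w)$. We may assume that $\|z_n\|_q\to\ell$, and \eqref{threshold} gives $\Sigma\ell^2\le\tau$. By the Brezis--Lieb lemma \cite{BL}, $\|w_n+\xi\|_q^q\to\|w+\xi\|_q^q+\ell^q$. So \eqref{seq} yields
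\[
Q(w+\xi)+\tau\le\gamma\bigl(\|w+\xi\|_q^q+\ell^q\bigr)^{2/q}\le\gamma\|w+\xi\|_q^2+\frac\gamma\Sigma\,\tau
\qquad\text{for all }\xi\in E.
\]
If $w=0$, then $\tau=1$, and $\xi=0$ gives $\gamma\ge\Sigma$. Hence $w\ne0$ and $m(w)\le\gamma$.
\end{proof}

To estimate $\gamma$ we use the functions
\[
U_\eps(x)=\Bigl(\frac{\eps}{\eps^2+|x-x_0|^2}\Bigr)^{(N-2)/2}.
\]
In the radial setting $x_0=0$. In the general setting $x_0$ is a point of $\overline\Omega$ farthest from the origin, so that all principal curvatures of $\partial\Omega$ at $x_0$ are positive. The numbers $D_1=\int_{\real^N}|\nabla U_\eps|^2$ and $D_2=\int_{\real^N}U_\eps^q$ do not depend on $\eps$, and $D_1=N(N-2)D_2=SD_2^{2/q}$. By scaling,
\[
R_\eps:=\frac{Q(U_\eps)}{\|U_\eps\|_{L^q(\Omega)}^2}\longrightarrow\Sigma\qquad\text{as }\eps\to0 .
\]
In particular $U_\eps\notin E$ for small $\eps$. The following estimate is of the type used in \cite{CFP,SWW}.

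\begin{lemma}\label{bubble}
As $\eps\to0$ we have $m(U_\eps)\le R_\eps+O(\eps^{N(N-2)/(N+2)})$. In particular $\gamma\le\Sigma$.
\end{lemma}

\begin{proof}
Put $\psi=U_\eps/\|U_\eps\|_q$ and $\delta=\eps^{(N-2)/2}$. Then $\int_\Omega(\psi+\psi^{q-1})\le C\delta$. Let $\xi\in E$ and $t=\|\xi\|_q$. The space $E$ is finite-dimensional and consists of smooth functions satisfying the Neumann condition. So $|\xi|+|\Delta\xi|\le Ct$ and $Q(\psi,\xi)=-\int\psi(\Delta\xi+\lambda\xi)$. Since $Q(\xi)\le0$, we get
\[
Q(\psi+\xi)\le R_\eps(1+C\delta t).
\]
For $q\geq2$ there is $c>0$ such that $|x+y|^q\ge|x|^q+q|x|^{q-2}xy+2c|y|^q$ for all real $x,y$. Hence $\|\psi+\xi\|_q^q\ge1-C\delta t+2ct^q$. With $q'=2N/(N+2)$, Young's inequality gives
\begin{gather*}
\|\psi+\xi\|_q^q\ge1+ct^q-C\delta^{q'},\\
(1+C\delta t)^{q/2}\le1+C'\delta t+C'(\delta t)^{q/2}\le1+ct^q+C''\delta^{q'},
\end{gather*}
uniformly in $t\ge0$. Therefore $m(U_\eps)\le R_\eps(1+O(\delta^{q'}))$.
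\end{proof}

\begin{lemma}\label{strict}
We have $\gamma<\Sigma$ in each of the following cases:
\begin{enumerate}
\item[i)] the radial setting with $N\ge5$ and $k\ge1$;
\item[ii)] the general setting with $N\ge4$;
\item[iii)] the general setting with $N=3$ and $k=0$, when $\Omega$ is an ellipsoid with semiaxes $1,\eta,\eta$ and $\eta$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
i) We have $\int_{B_1}|\nabla U_\eps|^2\le D_1$, $\int_{B_1}U_\eps^q=D_2+O(\eps^N)$ and $\int_{B_1}U_\eps^2\ge c\eps^2$. As $\mu_k>0$, it follows that $R_\eps\le S-c'\eps^2$ for small $\eps$, with $c'>0$. Since $N(N-2)/(N+2)>2$ for $N\ge5$, Lemma \ref{bubble} gives the claim.

ii) Since $N(N-2)/(N+2)>1$ for $N\ge4$, it suffices to show that $R_\eps\le\Sigma-c\eps$. This is the mean curvature estimate of \cite{AM,Wa}, which we recall. In coordinates centered at $x_0$, the domain is locally $\{x_N>f(x')\}$, where $f\geq0$, $f(x')=\frac12\sum\kappa_ix_i^2+O(|x'|^3)$ and $\kappa_i>0$. The complement of a fixed neighborhood of $x_0$ contributes $O(\eps^{N-2})=o(\eps)$ to the integrals below. On the region $\{0<x_N<f(x')\}$ we put $x=\eps y$ and use dominated convergence. With $\kappa=\sum\kappa_i/(2N-2)$ this gives
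\[
\int_\Omega|\nabla U_\eps|^2=\frac{D_1}2-(N-2)^2\kappa A_4\eps+o(\eps),\qquad
\int_\Omega U_\eps^q=\frac{D_2}2-\kappa A_2\eps+o(\eps),
\]
where $A_j=\int_{\real^{N-1}}|y|^j(1+|y|^2)^{-N}dy$. These are Beta integrals, and $A_4/A_2=(N+1)/(N-3)>1$. Since $\lambda\ge0$,
\[
R_\eps\le\Sigma\Bigl(1-\frac{2(N-2)^2\kappa}{D_1}(A_4-A_2)\eps+o(\eps)\Bigr).
\]

iii) The test function $x_1$ gives $\lambda_1\le5$. The coefficient $a\equiv\lambda_1$ then shows that $\gamma\le5(4\pi\eta^2/3)^{2/3}$.
\end{proof}

These three lemmas prove part (1) of Theorem \ref{radial} and parts (3) and (4) of Theorem \ref{general}, except for the statement about $B_1$. They also show that
\begin{equation}\label{dichotomy}
\text{if $\gamma$ is not attained, then $\gamma=\Sigma$.}
\end{equation}
So only the two nonattainment statements remain. If $\gamma$ is attained, then by Proposition \ref{minimax} a suitable multiple $u\in H\setminus\{0\}$ of the corresponding solution satisfies
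\begin{equation}\label{EL}
-\Delta u=\lambda u+|u|^{q-2}u\ \text{ in }\Omega,\qquad\frac{\partial u}{\partial n}=0\ \text{ on }\partial\Omega,\qquad\int_\Omega|u|^q=\gamma^{N/2}.
\end{equation}
By the Brezis--Kato argument and elliptic regularity, $u\in C^2(\overline\Omega)$; see \cite[Section 2]{ST} for the Neumann version.

\section{The radial critical case in dimensions three and four}

Let $u$ be a solution of
\begin{equation}\label{ODE}
u''+\frac{N-1}ru'+u+|u|^{q-2}u=0,\qquad u(0)>0,\quad u'(0)=0 .
\end{equation}
It exists for all $r\ge0$, because $\frac12u'^2+\frac12u^2+\frac1q|u|^q$ is nonincreasing. Let $\varphi$ solve $\varphi''+\frac{N-1}r\varphi'+\varphi=0$ with $\varphi(0)=1$ and $\varphi'(0)=0$.

\begin{proposition}\label{wronskian}
If $N\in\{3,4\}$, then $u\varphi'-u'\varphi>0$ for all $r>0$.
\end{proposition}

The two equations give
\[
r^{N-1}(u\varphi'-u'\varphi)=\int_0^rs^{N-1}|u|^{q-2}u\varphi\,ds .
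\]
As in Sturm's theorem, it follows that $u$ has a first zero $r_0$, which is smaller than the first zero of $\varphi$, and that the proposition holds on $(0,r_0]$. To go beyond $r_0$ we need three lemmas. Put $\nu=(N-2)/2$ and $v=r^\nu u$.

\begin{lemma}\label{pointwise}
For all $r>0$ we have $|v|^{q-2}=r^2|u|^{q-2}<N(N-2)/4$.
\end{lemma}

\begin{proof}
The function $v$ solves $r(rv')'-\nu^2v+r^2v+|v|^{q-2}v=0$. Multiplying by $v'$ and integrating, we obtain Pohozaev's identity
\begin{equation}\label{poho}
\frac12(rv')^2+\Bigl(\frac{|v|^q}q-\frac{\nu^2v^2}2\Bigr)+\frac12r^2v^2=\int_0^rs\,v(s)^2\,ds .
\end{equation}
Suppose that $r$ is the first point where $|v|^{q-2}$ equals $q\nu^2/2=N(N-2)/4$. There the term in large parentheses vanishes, while the right-hand side is smaller than $\frac12r^2v(r)^2$. This is a contradiction.
\end{proof}

In dimension four $r_0$ can be arbitrarily small. The next bound, which does not depend on $u(0)$, compensates for this.

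\begin{lemma}\label{slope}
If $N=4$, then $\beta:=|u'(r_0)|\le\sqrt2/e$.
\end{lemma}

\begin{proof}
Put $b=\beta r_0^2$ and $y(s)=v(r_0s)$ for $0<s\le1$. Identity \eqref{poho} at $r_0$ reads
\[
\beta=\frac2b\int_0^1s\,y(s)^2\,ds .
\]
The function $-r^3u'$ increases on $(0,r_0)$, so $-u'\le\beta r_0^3/r^3$ there. Integrating from $r_0s$ to $r_0$ and using Lemma \ref{pointwise}, we get
\[
0\le y(s)\le\min\Bigl\{\sqrt2,\ \frac b2\Bigl(\frac1s-s\Bigr)\Bigr\}.
\]
Let $\sigma\in(0,1)$ be the point where the two bounds agree, so that $\frac b2(1-\sigma^2)=\sqrt2\,\sigma$. For $s\ge\sigma$ we have $s\,y(s)\le\frac b2(1-s^2)\le\sqrt2\,\sigma$. Hence
\[
\beta\le\frac{2\sigma^2}b+\sqrt2\,\sigma\int_\sigma^1\Bigl(\frac1s-s\Bigr)ds=\sqrt2\,\sigma\log\frac1\sigma\le\frac{\sqrt2}e .\qedhere
\]
\end{proof}

Write the Bessel functions of order $\nu$ in polar form,
\[
J_\nu=M\sin\theta,\qquad-Y_\nu=M\cos\theta,\qquad M>0,\quad\theta(0+)=0,
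\]
and put $P(r)=\frac\pi2rM(r)^2$. The identity $J_\nu Y_\nu'-J_\nu'Y_\nu=2/(\pi r)$ means that $\theta'=1/P$. If $N=3$, then $P\equiv1$ and $\theta(r)=r$.

\begin{lemma}\label{bessel}
If $N=4$, then $P$ is decreasing and
\[
\frac2{\pi r}\le P(r)\le\sqrt{1+r^{-2}},\qquad\sqrt{1+r^2}-1\le\theta(r)\le\frac{\pi r^2}4 .
\]
\end{lemma}

\begin{proof}
Nicholson's formula \cite[\S13.73]{Wat} states that
\[
J_\nu(r)^2+Y_\nu(r)^2=\frac8{\pi^2}\int_0^\infty K_0(2r\sinh t)\cosh(2\nu t)\,dt .
\]
For $\nu=1$ the substitution $x=2r\sinh t$ gives
\[
P(r)=\frac2\pi\int_0^\infty G\Bigl(\frac x{2r}\Bigr)K_0(x)\,dx,\qquad G(\tau)=\Bigl(4\tau^2+\frac1{1+\tau^2}\Bigr)^{1/2}.
\]
The function $G$ is increasing and $2\tau\le G(\tau)\le\sqrt{1+4\tau^2}$. Since $\int_0^\infty x^{j-1}K_0\,dx=2^{j-2}\Gamma(j/2)^2$, the measure $\frac2\pi K_0\,dx$ has mass $1$, first moment $2/\pi$ and second moment $1$. The statements on $P$ follow, the upper bound by the Cauchy--Schwarz inequality. Integrating $\theta'=1/P$ gives those on $\theta$.
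\end{proof}

\begin{proof}[Proof of Proposition \ref{wronskian}]
Let $h=r^{-(N-1)/2}\sqrt P$. The functions $h\sin\theta$ and $h\cos\theta$ solve the linear equation, and $\varphi$ is a positive multiple of the first. In particular $\theta_0:=\theta(r_0)\in(0,\pi)$. Write $u=h\,z(\theta)$ and denote $d/d\theta$ by a dot. Then \eqref{ODE} becomes
\[
\ddot z+z+\omega|z|^{q-2}z=0,\qquad\omega=P^2h^{q-2},
\]
with $z(\theta_0)=0>\dot z(\theta_0)$. For $\theta\ge\theta_0$ introduce Pr\"ufer variables $\rho>0$ and $\eta$ by
\[
z=-\rho\sin(\theta-\eta),\qquad\dot z=-\rho\cos(\theta-\eta),\qquad\eta(\theta_0)=\theta_0 .
\]
Then $\dot\eta=-\omega|z|^{q-2}\sin^2(\theta-\eta)\le0$. Moreover, $u\varphi'-u'\varphi$ has the sign of $z\cos\theta-\dot z\sin\theta=\rho\sin\eta$. So it suffices to prove that $\eta$ never vanishes. Suppose that $\theta_1$ is its first zero. Then
\begin{equation}\label{phase}
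\theta_0=\int_{\theta_0}^{\theta_1}\omega|z|^{q-2}\sin^2(\theta-\eta)\,d\theta .
\end{equation}

Let $N=3$. Then $\theta=r$ and $\omega z^4=u^4<3/(4r^2)$ by Lemma \ref{pointwise}. So \eqref{phase} gives $r_0^2<3/4$. But $r_0^{1/2}u(r_0|x|)$ is a positive solution of \eqref{BN} in $B_1$ with $\lambda=r_0^2$ and zero boundary values. By \cite[Theorem 1.2]{BN}, such a solution exists only if $\pi^2/4<\lambda<\pi^2$. This is a contradiction.

Let $N=4$. Then $\omega=P^3/r^3$ is decreasing, so $\dot z^2+z^2+\frac12\omega z^4$ is nonincreasing. Hence
\[
\rho^2\le\dot z(\theta_0)^2=\beta^2r_0^3P(r_0)\le\beta^2r_0^2\sqrt{1+r_0^2}.
\]
On $[\theta_0,\theta_1]$ we have $0\le\theta-\eta\le\theta$, and so $|\sin(\theta-\eta)|\le\min\{1,\pi r^2/4\}$. Also $\omega\,d\theta=P^2r^{-3}dr$. Thus \eqref{phase} and Lemma \ref{bessel} give
\[
\frac{r_0^2}{1+\sqrt{1+r_0^2}}\le\theta_0\le\beta^2r_0^2\sqrt{1+r_0^2}\;T,
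\]
where
\[
T=\int_{r_0}^\infty\Bigl(\frac1{r^3}+\frac1{r^5}\Bigr)\min\Bigl\{1,\frac{\pi r^2}4\Bigr\}^4dr .
\]
That is, $1\le\beta^2\bigl(1+r_0^2+\sqrt{1+r_0^2}\bigr)T$. If $r_0\ge1$, then $T\le3/(4r_0^2)$. If $r_0\le1$, then
\[
T\le\frac34+\Bigl(\frac\pi4\Bigr)^4\int_0^1(r^5+r^3)\,dr<\frac34+\frac5{24}<1 .
\]
In both cases Lemma \ref{slope} yields
\[
1\le(2+\sqrt2)\beta^2\le\frac{4+2\sqrt2}{e^2},
\]
which is false because $4+2\sqrt2<7<e^2$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{radial}]
Suppose that $\gamma^{\rad}_{N/2,k}$ is attained, and let $u$ be the radial solution of \eqref{EL}. By uniqueness for the radial initial value problem $u(0)\ne0$, and we may assume that $u(0)>0$. If $k=0$, the same uniqueness shows that $u$ is a positive multiple of some $U_\eps$, which contradicts $u'(1)=0$.

If $k\ge1$ and $N\in\{3,4\}$, then $\mu_k^{-(N-2)/4}u(r/\sqrt{\mu_k})$ solves \eqref{ODE}. Its derivative and $\varphi'$ both vanish at $r=\sqrt{\mu_k}$, which contradicts Proposition \ref{wronskian}. So the constant is not attained, and it equals $S$ by \eqref{dichotomy}.
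\end{proof}

\begin{remark}
Proposition \ref{wronskian} also prevents $u$ and $\varphi$ from having a common zero. Hence, for $N=3,4$, the Dirichlet problem for \eqref{BN} in a ball has no nontrivial radial solution when $\lambda$ is any radial Dirichlet eigenvalue.
\end{remark}

\section{The critical case in the three-dimensional ball}

We return to the general setting, with $\Omega=B_1\subset\real^3$, $k=0$ and $\Sigma=2^{-2/3}S$. We know that $\gamma\le\Sigma$. By \eqref{dichotomy} and \eqref{EL}, the following proposition completes the proof of Theorem \ref{general}.

\begin{proposition}\label{ball}
Every nontrivial solution $u\in C^2(\overline{B_1})$ of $-\Delta u=u^5$ in $B_1\subset\real^3$ with $\partial u/\partial n=0$ on $\partial B_1$ satisfies $\int_{B_1}u^6>\Sigma^{3/2}$.
\end{proposition}

We estimate $u^+$ and $u^-$ separately by rearrangement. Let $I(s)$ be the least perimeter, relative to $B_1$, of a subset of $B_1$ of volume $s$. It is attained by half balls and by the regions cut from $B_1$ by spheres orthogonal to $\partial B_1$ (see \cite{BS,Ma}).

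Consider such a region, meeting $\partial B_1$ in a cap of angular radius $\alpha\in(0,\pi)$. Its relative boundary has area $A=2\pi\sin^2\alpha/(1+\sin\alpha)$, and both its principal curvatures equal $\cot\alpha$. By the first variation formula its volume $s$ satisfies $dA=2\cot\alpha\,ds$. Put
\[
\cot\alpha=\sinh\sigma,\qquad t=\sinh\sigma+\frac\sigma2,\qquad g=\sqrt{\cosh\sigma\,(1+\cosh\sigma)},
\]
and regard $g$ as an even function of $t\in\real$. Then $A=2\pi g^{-2}$ and $ds=-2\pi g^{-4}dt$. Thus
\begin{equation}\label{profile}
s(t)=2\pi\int_t^\infty g^{-4},\qquad I(s(t))=\frac{2\pi}{g(t)^2},\qquad s(t)+s(-t)=|B_1| .
\end{equation}
For $t_0\in\real$ define
\[
\Phi(t_0)=\min_{t>t_0}\frac{g(t)^2}{(t-t_0)^2}.
\]
The minimum exists. Indeed, the quotient tends to $+\infty$ as $t\downarrow t_0$. It tends to $1$ from below as $t\to+\infty$, because $g/t\to1$ and $t-g\to+\infty$.

\begin{lemma}\label{rearr}
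Let $f\ge0$ be Lipschitz on $B_1$, with $|\{f>0\}|\le s(t_0)$. Then
\[
\Bigl(\int_{B_1}|\nabla f|^2\Bigr)^3\ge\Sigma^3\,\Phi(t_0)^2\int_{B_1}f^6 .
\]
\end{lemma}

\begin{proof}
We first recall the standard relative P\'olya--Szeg\H o argument. Let $f^*$ be the decreasing rearrangement of $f$ on $(0,|B_1|)$. For $s_1<s_2$ the set $Z=\{f^*(s_2)<f<f^*(s_1)\}$ has measure at most $s_2-s_1$, and the coarea formula gives
\[
\bigl(f^*(s_1)-f^*(s_2)\bigr)\min_{[s_1,s_2]}I\le\int_Z|\nabla f|\le(s_2-s_1)^{1/2}\Bigl(\int_Z|\nabla f|^2\Bigr)^{1/2}.
\]
So $f^*$ is locally Lipschitz, and summing over fine partitions gives $\int I^2|(f^*)'|^2ds\le\int|\nabla f|^2$.

The function $y(t)=f^*(s(t))$ is bounded and vanishes for $t\le t_0$. By \eqref{profile},
\[
\int_{B_1}|\nabla f|^2\ge2\pi\int_{t_0}^\infty y'^2\,dt,\qquad\int_{B_1}f^6=2\pi\int_{t_0}^\infty\frac{y^6}{g^4}\,dt .
\]
The Sobolev inequality in $\real^3$, applied to $x\mapsto y(t_0+1/|x|)$, reads
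\[
\Bigl(2\pi\int_{t_0}^\infty y'^2\,dt\Bigr)^3\ge\Sigma^3\cdot2\pi\int_{t_0}^\infty\frac{y^6}{(t-t_0)^4}\,dt .
\]
Since $(t-t_0)^{-4}\ge\Phi(t_0)^2g^{-4}$, the lemma follows.
\end{proof}

Each value of $\Phi$ is smaller than one, which reflects the gain from the curvature of the boundary. The next lemma shows that the gain of one nodal part is always outweighed by the cost of the other.

\begin{lemma}\label{sum}
For every $t_0\in\real$ we have $\Phi(t_0)+\Phi(-t_0)>1$.
\end{lemma}

\begin{proof}
We have $g-\cosh\sigma\ge\sqrt2-1>\frac12\log2$ and $|\sigma|\le\log(2g)$. Therefore
\begin{equation}\label{tg}
|t|\le g(t)+\tfrac12\log g(t)\qquad\text{for all }t\in\real.
\end{equation}
Let $\Phi(t_0)$ and $\Phi(-t_0)$ be attained at $t_1>t_0$ and $t_2>-t_0$, and put $g_i=g(t_i)$. By H\"older's inequality,
\[
\Phi(t_0)+\Phi(-t_0)=\frac{g_1^2}{(t_1-t_0)^2}+\frac{g_2^2}{(t_2+t_0)^2}\ge\frac{\bigl(g_1^{2/3}+g_2^{2/3}\bigr)^3}{(t_1+t_2)^2},
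\]
where $t_1+t_2>0$. The last expression is symmetric in the indices, so we may assume that $g_1\ge g_2$. Note that $g_2\ge\sqrt2$. We use in turn the convexity of $x^{3/2}$, the inequality $x^{1/3}\ge1+\frac13\log x$, and the inequality $x/2>\log x$:
\begin{align*}
\bigl(g_1^{2/3}+g_2^{2/3}\bigr)^{3/2}&\ge g_1+\tfrac32g_2\,(g_1/g_2)^{1/3}\\
&\ge g_1+\tfrac32g_2+\tfrac12\log(g_1/g_2)\\
&>g_1+g_2+\tfrac12\log g_1+\tfrac12\log g_2 .
\end{align*}
By \eqref{tg}, the last line is at least $t_1+t_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ball}]
Since $\int_{B_1}u^5=0$, the function $u$ changes sign. Choose $t_0$ with $s(t_0)=|\{u>0\}|$. Then $|\{u<0\}|\le s(-t_0)$. Testing the equation with $u^\pm$ gives $\int|\nabla u^\pm|^2=\int(u^\pm)^6>0$. So Lemma \ref{rearr} yields $\int(u^\pm)^6\ge\Sigma^{3/2}\Phi(\pm t_0)$. Add the two inequalities and apply Lemma \ref{sum}.
\end{proof}

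\begin{remark}
For $k=0$ the space $E$ consists of the constants. By Proposition \ref{minimax}, we have proved that
\[
\int_{B_1}|\nabla u|^2>\frac34\,\pi^{4/3}\min_{c\in\real}\|u-c\|_{L^6(B_1)}^2
\]
for every nonconstant $u\in H^1(B_1)$, and that the constant is optimal. Equivalently, the infimum of $\|\nabla u\|_2^2$ under the constraints $\|u\|_6=1$ and $\int u^5=0$ is not attained. Thus the hypothesis $N\ge4$ in \cite[Theorem 1.1]{ST} cannot be removed. With the linear constraint $\int u=0$, by contrast, a minimizer exists \cite{GW}.
\end{remark}

\end{document}
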